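\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{afir}{Claim}[teo]
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\IFS}{IFS}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

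\begin{document}

\title[Generic minimality of strong foliations]{Generic minimality of strong foliations in skew-products with fibers of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider locally constant skew-products over the full shift on $k\ge2$ symbols whose fiber is a closed manifold of dimension at least two. For every $1\le r\le\infty$, we prove that both strong foliations are minimal for a $C^r$-generic such map with volume-preserving, or symplectic, fiber maps. The same holds for a generic robustly transitive skew-product, provided that two of its fiber maps distort volume little. Results of this type were known for circle fibers. For arbitrary compact fibers, we show that the strict attractor criterion of Barrientos and Cisneros is also necessary. The genericity results come from a random smooth perturbation of the associated iterated function system. As a by-product, a $C^r$-generic pair of volume-preserving diffeomorphisms is minimal and ergodic, and volume is its only stationary measure. This confirms a conjecture of Koropecki and Nassiri and answers two of their questions.
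\end{abstract}

\maketitle

\section{Introduction}

A partially hyperbolic system carries a strong stable and a strong unstable foliation. Such a foliation is \emph{minimal} if all its leaves are dense. Minimality implies transitivity, and one would like to know whether the converse holds for typical systems.

Much is known when the center is one-dimensional. Bonatti, D\'iaz and Ures~\cite{BDU} proved that one of the two foliations is minimal for a $C^1$-open and dense set of robustly transitive partially hyperbolic diffeomorphisms in dimension three. Crovisier and Potrie~\cite{CP}, using~\cite{ACW}, recently obtained the minimality of both foliations for a $C^1$-open and dense set of non-Anosov partially hyperbolic diffeomorphisms with one-dimensional center and no trapping region.

Barrientos and Cisneros~\cite{BC} studied the question for locally constant skew-products over a shift, where it becomes a question about an \emph{iterated function system} (IFS). They gave a sufficient condition for minimality, valid for any compact fiber. For circle fibers they proved, using~\cite{KKO}, that both foliations are minimal on a $C^r$-open and dense set of robustly transitive maps.

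For fibers of higher dimension, there are robustly minimal IFSs on every closed manifold~\cite{HN}, but little is known about typical ones. Koropecki and Nassiri~\cite{KN} proved that a $C^r$-generic pair of area-preserving surface diffeomorphisms is transitive. They conjectured the same in higher dimensions, and asked whether a generic pair is robustly transitive, ergodic, or minimal. Dolgopyat and Krikorian~\cite{DK} conjectured that stable ergodicity is generic among conservative families. The closest recent results are those of DeWitt, Dolgopyat and Zhang~\cite{DDZ} on ergodicity, of Brown, Lee, Obata and Ruan~\cite{BLOR} on absolute continuity, and of B\'enard and Zhang~\cite{BZ} on equidistribution near the conservative regime. They assume expansion or gap conditions on the derivative cocycle. These conditions are open, but to our knowledge they have not been shown to be $C^r$-dense.

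In this paper we prove generic minimality of both strong foliations for fibers of any dimension, in every $C^r$ topology, without any hyperbolicity assumption on the fiber maps.

\subsection{Minimality of strong foliations}
Let $\tau$ be the shift on $\Sigma_k=\{1,\dots,k\}^{\mathbb Z}$ and let $\sF=(f_1,\dots,f_k)$ be a family of homeomorphisms of a compact metric space $X$. The \emph{one-step skew-product} $\Phi=\tau\ltimes\sF$ is the map
\[
\Phi(\omega,x)=(\tau(\omega),f_{\omega_0}(x))\quad\text{on }\Sigma_k\times X.
\]
The local strong unstable set of $(\omega,x)$ consists of the points $(\omega',x)$ with $\omega'_i=\omega_i$ for all $i<0$. The leaves of the \emph{strong unstable foliation} $\mathcal F^{uu}(\Phi)$ are the sets
\[
W^{uu}(\omega,x)=\bigcup_{n\ge0}\Phi^n\big(W^{uu}_{loc}(\Phi^{-n}(\omega,x))\big).
\]
The \emph{strong stable foliation} $\mathcal F^{ss}(\Phi)$ is defined likewise, with $i\ge0$ and $\Phi^{-1}$.

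Write $F(S)=f_1(S)\cup\dots\cup f_k(S)$ for the Hutchinson operator and $\dH$ for the Hausdorff distance. The space $X$ is a \emph{strict attractor} of $\sF$ if $\dH(F^n(S),X)\to0$ for every nonempty compact set $S$. By~\cite[Theorem~A]{BC}, this implies that $\mathcal F^{uu}(\Phi)$ is minimal. We first observe that the criterion is exact.

\begin{mainthm}\label{thmA}
The following are equivalent:
\begin{enumerate}
\item $\mathcal F^{uu}(\Phi)$ is minimal;
\item $X$ is a strict attractor of $\sF$;
\item $\sup_{x\in X}\dH(F^n(\{x\}),X)\to0$ as $n\to\infty$.
\end{enumerate}
\end{mainthm}

\subsection{Genericity of minimality}
From now on $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, with normalized volume $m$. Let $\IFS^r_k(M)=\mathrm{Diff}^r(M)^k$, and let $\IFS^r_k(M,m)$ be the subspace of volume-preserving families. When $M$ is symplectic, we take $m$ to be the normalized Liouville measure. Our main result is the following.

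\begin{mainthm}\label{thmB}
Let $k\ge2$ and $1\le r\le\infty$. For every $\sF$ in a residual subset of $\IFS^r_k(M,m)$, both strong foliations of $\tau\ltimes\sF$ are minimal. The same holds in the space of symplectic families.
\end{mainthm}

Exact preservation of volume is not needed. Put
\[
L(\sF)=\max_{j,\pm}\sup_M\|Df_j^{\pm1}\|,\qquad J(\sF)=\max_{j,\pm}\sup_M\Jac f_j^{\pm1},
\]
where $\Jac$ is the absolute value of the Jacobian. A family of $k\ge2$ maps is \emph{weakly dissipative} if
\begin{equation}\label{eq:wd}
\log J(\sF)\cdot\log\big(kL(\sF)\big)<\frac{(\log k)^2}{10^4d^2}.
\end{equation}
This condition is $C^1$-open and holds for every volume-preserving family. Since $J(\sF)\le L(\sF)^d$, it also holds as soon as $k>L(\sF)^{20000d^3}$.

A skew-product is \emph{robustly transitive} if it stays transitive under $C^r$-small perturbations of its fiber maps. Let $\mathcal W^r_k(M)$ be the open set of $\sF\in\IFS_k^r(M)$ such that $\tau\ltimes\sF$ is robustly transitive and some subfamily of $\sF$, with at least two maps, is weakly dissipative. The remaining maps are arbitrary.

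\begin{mainthm}\label{thmC}
Let $k\ge2$ and $1\le r\le\infty$. For every $\sF$ in a residual subset of $\mathcal W^r_k(M)$, both strong foliations of $\tau\ltimes\sF$ are minimal.
\end{mainthm}

These theorems fall short of a full extension of the circle result~\cite[Theorem~B]{BC} in two ways. We obtain residual sets rather than open and dense ones, and we cannot remove the weakly dissipative subfamily from Theorem~\ref{thmC}. We leave both questions open.

\subsection{Iterated function systems}
A family is \emph{minimal} (resp.\ \emph{transitive}) if the orbit of every point (resp.\ nonempty open set) under the semigroup it generates is dense. Its \emph{Markov operator} acts on functions and on measures by
\[
P\phi=\frac1k\sum_j\phi\circ f_j,\qquad \mu P=\frac1k\sum_j(f_j)_*\mu .
\]
A \emph{trajectory} is a sequence $(\mu_n)_{n\in\mathbb Z}$ of probability measures with $\mu_{n+1}=\mu_nP$. Constant trajectories are the \emph{stationary measures}. Theorems~\ref{thmB} and~\ref{thmC} follow from the next perturbation result.

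\begin{mainthm}\label{thmD}
Let $\sF$ be a weakly dissipative family of $C^1$ diffeomorphisms with Lipschitz Jacobians. There are volume-preserving diffeomorphisms $h_1,\dots,h_k$, arbitrarily $C^\infty$-close to the identity, such that $\sG=(f_j\circ h_j)_j$ has the following property. There are finitely many continuous probability densities $\rho_1,\dots,\rho_N$ such that
\begin{enumerate}
\item the open sets $O_a=\{\rho_a>0\}$ are pairwise disjoint;
\item the Markov operator of $\sG$ permutes the measures $\rho_am$;
\item every term of every trajectory of $\sG$ is a convex combination of these measures.
\end{enumerate}
If $M$ is symplectic, the $h_j$ can be taken symplectic.
\end{mainthm}

\begin{maincor}\label{cor1}
Let $k\ge2$ and $1\le r\le\infty$. For a generic $\sF\in\IFS^r_k(M,m)$, and for a generic symplectic family, $P^n\phi\to\int\phi\,dm$ uniformly for every continuous $\phi$. In particular, $\sF$ is minimal, $m$ is its only stationary measure, and every Borel set invariant under all $f_j$ has measure $0$ or $1$.
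\end{maincor}

This proves the conjecture of~\cite{KN} and answers the questions on ergodicity and minimality raised there. It does not give the robustness asked for in~\cite{KN,DK}.

We construct the $h_j$ by composing independent random local translations at all scales. We first show that the perturbed action is quantitatively almost free. A typical path then passes through a small ball that it visits only once, and we can average over the translation in that ball.

Several ideas are borrowed. We use Stallings' foldings~\cite{St} and a scale-by-scale exclusion of parameters in the spirit of Kaloshin and Hunt~\cite{KH}. Random local perturbations are used to control all points at once by Moreira and Yoccoz~\cite{MY}. The bound on a random operator on a space of exponentially large dimension follows the idea of Alon and Roichman~\cite{AR}. The passage from non-concentration to regularity is modeled on~\cite{BG,Ts}.

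\subsection{Organization of the paper}
Section~\ref{sec2} defines the random perturbation and proves that it is almost free. Section~\ref{sec3} contains two estimates on its Markov operator. In Section~\ref{sec4} we prove Theorem~\ref{thmD} and Corollary~\ref{cor1}. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec5}.

\section{Random perturbations of IFSs}\label{sec2}

Fix $\sF$ as in Theorem~\ref{thmD}. Put $J=J(\sF)$ and choose $L>L(\sF)$ so that~\eqref{eq:wd} still holds with $L$. Then
\begin{equation}\label{eq:theta}
J\le k^{\theta/(10^4d^2)},\qquad\text{where }\ \theta=\frac{\log k}{\log(kL)}\in(0,1).
\end{equation}
The letter $C$ denotes constants that depend only on $M$, $\sF$ and $L$. We write $\|\zeta\|_{\Lip}=\|\zeta\|_\infty+\Lip\zeta$.

\subsection{Kicks}
Fix a finite atlas in whose charts $m$ is a constant multiple of Lebesgue measure. In the symplectic case, use Darboux charts. Let $i_0$ be large. For each \emph{level} $i\ge i_0$, let $Z_i$ be a maximal $2^{-i}$-separated subset of $M$, so that $\#Z_i\le C2^{di}$, and put $a_i=i^{-i}$.

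A constant vector field on $\mathbb R^d$ can be cut off to a compactly supported divergence-free (resp.\ Hamiltonian) field, linearly in the constant. Rescale these fields and take time-one maps in a chart. For $z\in Z_i$ and $v\in[-1,1]^d$ this gives a volume-preserving (resp.\ symplectic) $C^\infty$ diffeomorphism $h^v_{i,z}$ such that, for a constant $C_0\ge2$:
\begin{itemize}
\item it is supported in $B(z,C_02^{-i})$, and it is the identity if $v=0$;
\item on $B(z,2^{1-i})$, it and its inverse are the translations by $\pm a_iv$ in the chart;
\item its $C^l$ distance to the identity is $O_l(a_i2^{li})$ for every $l\ge0$.
\end{itemize}

A \emph{kick} is a triple $c=(j,i,z)$ with $1\le j\le k$, $i\ge i_0$ and $z\in Z_i$. Give the kicks independent parameters $v_c\in[-1,1]^d$ with the Lipschitz density $\prod_l(1-|v^l|)$. We write $\bP$ and $\bE$ for probability and expectation over these parameters. Let $h_j$ be the composition of all the maps $h^{v_c}_{i,z}$, $c=(j,i,z)$, in a fixed order in which higher levels act first. Put
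\[
g_j=f_j\circ h_j,\qquad \sG=(g_1,\dots,g_k).
\]
Since $\sum_i2^{(d+l)i}a_i<\infty$ for every $l$, the composition converges in $C^\infty$. It tends to the identity as $i_0\to\infty$, uniformly in the parameters. So we may assume that $g_j$, and every map obtained from it by omitting factors, is $L$-bi-Lipschitz. Also $J(\sG)=J$, and the Jacobians are uniformly Lipschitz. We will show that $\sG$ almost surely satisfies Theorem~\ref{thmD}.

\begin{lem}\label{lem:kick}
For each kick $c=(j,i,z)$ and each sign there are sets $U_c^\pm\subset W_c^\pm$, depending only on the parameters other than $v_c$, such that:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item outside $W^\pm_c$ the map $g_j^{\pm1}$ does not depend on $v_c$, and $\operatorname{diam}W_c^\pm\le C2^{-i}$;
\item if $x\in U_c^\pm$ and only $v_c$ is random, then $g_j^{\pm1}(x)$ has a density bounded by $Ca_i^{-d}$, with Lipschitz constant at most $Ca_i^{-d-1}$;
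\item for fixed $j$, $i$ and sign, the sets $U_c^\pm$ cover $M$. Moreover,
\[
B(z,\tfrac32\,2^{-i})\subset U_c^+\subset W_c^+\subset B(z,2C_02^{-i}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $g_j=\alpha\circ h_{i,z}^{v_c}\circ\beta$. The maps $\beta$ and $h_{i,z}^{v_c}\circ\beta$ consist of factors of level at least $i$, so they move points by less than $2^{-i}/4$. Let $U^+_c$ and $W_c^+$ be the preimages under $\beta$ of $B(z,2^{1-i})$ and $B(z,C_02^{-i})$. Let $U_c^-$ and $W_c^-$ be the images of these balls under $\alpha$. Properties (K1), (K2) and the inclusions follow from the construction. Finally, $x\in U_c^+$ if $\dist(z,x)\le2^{-i}$, and $x\in U_c^-$ if $\dist(z,g_j^{-1}(x))\le 2^{-i}$.
\end{proof}

\subsection{Labeled graphs}
We consider finite connected directed graphs with edges labeled by $1,\dots,k$. The \emph{rank} of a graph is the rank of its fundamental group. A \emph{fold} identifies two edges that have the same label and the same origin or the same terminus. A \emph{core graph} is a graph that admits no fold and whose vertices have degree at least two.

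We use three standard facts~\cite{St}. Folding preserves the subgroup of the free group $\mathbb F_k$ read along closed paths, and when no fold is possible this subgroup is isomorphic to the fundamental group. A locally injective map of connected graphs is injective on fundamental groups. If it is also surjective on fundamental groups, then it is injective.

Let $\Gamma$ be a core graph of rank two. Identify two distinct vertices and fold as long as possible. The quotient map $\Gamma\to\Gamma'$ is onto and locally injective, so $\Gamma'$ is a core graph of rank at least two. We define a \emph{successor} of $\Gamma$ as follows.
\begin{itemize}
\item If $\Gamma'$ has rank two, the successor is $\Gamma'$.
\item Otherwise $\Gamma'$ contains a core graph of rank three, which is a union of at most six arcs. After deleting the longest arc, some component still contains a core graph of rank two. We take this as the successor. It has at most $5/6$ as many edges as $\Gamma$.
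\end{itemize}

\begin{lem}\label{lem:chain}
A chain of successors starting from a graph with at most $n$ edges has length $O(\log^2n)$.
\end{lem}

\begin{proof}
Consider a run $\Gamma_0\to\dots\to\Gamma_l$ of steps of the first kind in which $\Gamma_l$ has more than half as many edges as $\Gamma_0$. It suffices to show that $l=O(\log n)$.

Some edge of $\Gamma_l$ has exactly one preimage in $\Gamma_0$, and hence exactly one preimage $e_p$ in each $\Gamma_p$. Removing the interior of $e_p$ leaves a graph $\Gamma_p^*$ with one or two components, each containing exactly one cycle. The induced map $\Gamma^*_p\to\Gamma^*_{p+1}$ is onto and locally injective, but not injective. Each cycle covers a cycle, and if the degree is one then the map is injective on that component. So either two components are mapped into one, or some cycle covers its image at least twice. The first happens at most once in the run, and the second at most $2\log_2n$ times.
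\end{proof}

An \emph{$\varepsilon$-realization} of a graph places its vertices in $M$ so that $\dist(g_j(x),y)\le\varepsilon$ for every edge from $x$ to $y$ with label $j$. Identifying two vertices at distance at most $\delta$ increases the error $\varepsilon$ by at most $(L+1)\delta$. The two vertices identified by a fold are at distance at most $2L\varepsilon$, so a fold multiplies the error by at most $5L^2$.

\begin{prop}\label{prop:graph}
Almost surely, for all large $n$, no core graph of rank two with at most $n$ edges has a realization with error $\exp(-\exp(\log^4n))$.
\end{prop}

\begin{proof}
We first exclude realizations whose vertices are far apart.

\begin{afir}\label{cl:sep}
Almost surely, for all large $i$ and all $n\le i$, every $a_i^{2n}$-realization of such a graph has two distinct vertices at distance at most $4C_02^{-i}$.
\end{afir}

\begin{proof}
Put $\varepsilon=a_i^{2n}$. Fix a graph with $E\le n$ edges, and thus $E-1$ vertices, and suppose it has a realization contradicting the claim. Move the vertices to a fixed $\varepsilon$-net of size $C\varepsilon^{-d}$. The error becomes $C\varepsilon$, and the vertices remain $3C_02^{-i}$-separated.

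Fix such a placement in the net. To an edge with label $j$ and origin $x$ assign a kick $(j,i,z)$ with $\dist(z,x)\le2^{-i}$. Edges with the same label have distinct origins. By (K1) and (K3), the assigned kicks are therefore distinct, and $g_j(x)$ does not depend on the kicks assigned to other edges. By (K2), the placement is a $C\varepsilon$-realization with probability at most $(C\varepsilon^da_i^{-d})^E$.

There are at most $(C\varepsilon^{-d})^{E-1}$ placements and $(Cn^3)^n$ graphs. So the claim fails for the pair $(n,i)$ with probability at most $(Ci^3a_i^d)^n\le2^{-i}$, for large $i$. The Borel--Cantelli lemma concludes.
\end{proof}

Let $n$ be large, and let $p^*=O(\log^2n)$ exceed the bound of Lemma~\ref{lem:chain}. For $0\le p\le p^*$ put $\iota_p=n^{3p+1}$ and $\varepsilon_p=a_{\iota_p}^{2n}$. Then $\log(1/\varepsilon_p)\le n^2\iota_p=\iota_{p+1}/n$.

Suppose that a graph as in the statement has an $\varepsilon_{p+1}$-realization. By Claim~\ref{cl:sep}, two of its vertices are within $4C_02^{-\iota_{p+1}}$. Identifying them and folding gives a realization of a successor with error at most
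\[
(5L^2)^{n+1}\,4C_02^{-\iota_{p+1}}\le\varepsilon_p .
\]
An $\varepsilon_{p^*}$-realization would thus produce a chain of length $p^*$, which is impossible. Finally, $\log(1/\varepsilon_{p^*})=\exp(O(\log^3n))$.
\end{proof}

\subsection{Almost freeness}
A word $w=w_1\dots w_t$ in the letters $1,\dots,k$ and a point $x_0=x$ define a \emph{forward path} $x_l=g_{w_l}(x_{l-1})$ and a \emph{backward path} $x_l=g_{w_l}^{-1}(x_{l-1})$. We write $\Pr$ for probability over independent uniform letters, with the parameters fixed. Put
\[
i_n=\lceil2^{\sqrt n}\rceil,\qquad s_n=2^{-i_n/2}.
\]

\begin{defi}
A family is \emph{$(n,s)$-free} if, for forward and for backward paths, for all $x_0,y\in M$ and all $t\le2n$,
\[
\Pr\big(\dist(x_t,y)\le s\big)\le n^4k^{-t},\qquad
\Pr\big(\dist(x_t,x_{t'})\le s\text{ for some }t'<t\big)\le n^4k^{-t}.
\]
\end{defi}

\begin{cor}\label{cor:free}
Almost surely, $\sG$ is $(n,s_n)$-free for all large $n$.
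\end{cor}

\begin{proof}
Let $\mathbb F_k$ act on $M$ through $\sG$, and fix $x\in M$. Let $H$ be the set of elements of length at most $4n$ that move $x$ by at most $\delta=2L^{2n}s_n$. Two non-commuting elements of $H$ would give an $L\delta$-realization of a bouquet of two loops with at most $8n$ edges. Folding and pruning it would give a core graph of rank two realized with error $(5L^2)^{8n}L\delta$. For large $n$ this contradicts Proposition~\ref{prop:graph}. So $H$ lies in a cyclic subgroup. A cyclic subgroup has at most $8n+1$ elements of length at most $4n$, and thus $\#H\le8n+1$.

Regard the words for a given direction as elements of $\mathbb F_k$, multiplied as maps. If $w$ and $w'$ have length $t$ and both take $x$ within $s_n$ of $y$, then $w^{-1}w'\in H$. This gives the first bound.

For the second, suppose $w=u'u$ with $u'\ne1$ and $\dist(wx,ux)\le s_n$. Then $\gamma=u^{-1}u'u\in H\setminus\{1\}$. Given $\gamma$, the word $u'$ is a cyclically reduced conjugate of $\gamma$, which leaves at most $2n$ choices. Given $\gamma$ and $u'$, the word $u$ lies in one coset of the centralizer of $\gamma$, which is cyclic. So there are at most $2n(8n+1)^2\le n^4$ such words $w$.
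\end{proof}

\section{Estimates on the Markov operator}\label{sec3}

Let $P=P_+$ and $P_-$ be the Markov operators of $\sG$ and $\sG^{-1}=(g_j^{-1})_j$. Let $\cL$ be the adjoint of $P$ in $L^2(m)$, so that $(\rho m)P=(\cL\rho)m$. We have $\|\cL\zeta\|_\infty\le J\|\zeta\|_\infty$ and $\Lip\cL\zeta\le JL\Lip\zeta+C\|\zeta\|_\infty$. Since $J<k$, it follows that
\begin{equation}\label{eq:lip}
\|\cL^t\zeta\|_{\Lip}\le C(kL)^t\|\zeta\|_{\Lip},\qquad \Lip(P^t\zeta)\le L^t\Lip\zeta,\qquad |\cL^t\zeta|\le J^tP_-^t|\zeta| .
\end{equation}

\subsection{A bound at every point}

\begin{prop}\label{prop:UB}
Put $\sigma_T=k^{-T/(10d)}$. Almost surely, for all large $T$, both signs and every Lipschitz function $\psi\ge0$,
\[
\|P_\pm^T\psi\|_\infty\le e^{4\sqrt T}J^T\|\psi\|_1+\sigma_T\Lip\psi .
\]
\end{prop}

\begin{proof}
Fix the sign, and consider paths of length $T$ in that direction. Put $n=\lceil10\log_kT\rceil$ and $i=i_n$, so that $i=T^{o(1)}$. Given a finite set $Y\subset M$, call a time $t<T$ \emph{fresh} if $x_t$ is at distance more than $s_n/2$ from $Y$ and from every $x_{t'}$ with $t'<T$, $t'\ne t$.

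\begin{afir}\label{cl:fresh}
If $T$ is large, $\sG$ is $(n,s_n)$-free and $\#Y\le T^2$, then for every starting point $\Pr(\text{no time is fresh})\le k^{-T/10}$.
\end{afir}

\begin{proof}
Let $R=\lfloor T/n\rfloor$ and consider the blocks of times $[bn,(b+1)n)$, $1\le b<R$. A block is \emph{bad} if, at one of its times, the path is within $s_n$ of $Y$ or of an earlier point of the path. Otherwise it is \emph{good}. Apply freeness from time $(b-1)n$. Given the letters up to that time, block $b$ is bad with probability at most
\[
n\,(T^2+T+1)\,n^4k^{-n}\le k^{-n/2}.
\]
Hence $l$ prescribed blocks of the same parity are all bad with probability at most $k^{-nl/2}$. So more than $R/2-2$ blocks are bad with probability at most $2^Rk^{-(n/2)(R/4-1)}\le k^{-T/10}$.

Suppose that at most $R/2-2$ blocks are bad. Then the times in good blocks outnumber the other times in $[n,T)$. The points visited in good blocks are more than $s_n$ apart, so any point of $M$ is within $s_n/2$ of at most one of them. A time in a good block can fail to be fresh only because of a later time outside the good blocks. Therefore one of these times is fresh.
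\end{proof}

Fix $x\in M$ and a ball $A$. Call a sequence of words of length $T$ \emph{successful} if the path from $x$ along each word ends in $A$ and has a fresh time. Here $Y$ is the set of points visited before time $T$ by the paths of the preceding words.

\begin{afir}\label{cl:succ}
For large $T$, a fixed sequence of $l\le T$ words is successful with $\bP$-probability at most $(e^{\sqrt T}J^Tm(A))^l$.
\end{afir}

\begin{proof}
Let $\mathcal E_l$ be the event that the first $l$ words are successful. Suppose it occurs. Let $t$ be a fresh time of the $l$th path and $j$ the letter applied at that time. By (K3), $x_t\in U^\pm_c$ for some $c=(j,i,z)$. By (K1) and freshness, no other point of the $l$ paths before time $T$ lies in $W_c^\pm$.

Now fix $t$ and $z$, and condition on all parameters except $v_c$. Let $\mathcal E'$ be the event that $\mathcal E_{l-1}$ holds, the first $l-1$ paths avoid $W_c^\pm$ before time $T$, and the $l$th path avoids $W^\pm_c$ before time $t$ and has $x_t\in U_c^\pm$. By (K1), neither $\mathcal E'$ nor, on $\mathcal E'$, the point $x_t$ depends on $v_c$.

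If the $l$th path does not return to $W_c^\pm$ before time $T$, it ends at $g'(g_j^{\pm1}(x_t))$, where $g'$ is the rest of the word evaluated with $v_c=0$. Since $m(g'^{-1}(A))\le J^Tm(A)$, property (K2) shows that this point lies in $A$ with probability at most $Ca_i^{-d}J^Tm(A)$. Summing over $t$ and $z$ gives
\[
\bP(\mathcal E_l)\le CT\,2^{di}a_i^{-d}J^Tm(A)\,\bP(\mathcal E_{l-1}).
\]
Since $i=T^{o(1)}$, we have $CT2^{di}a_i^{-d}\le e^{\sqrt T}$ for large $T$.
\end{proof}

Let $q=P_\pm^T1_A(x)$. If $\sG$ is $(n,s_n)$-free, Claim~\ref{cl:fresh} shows that the proportion of successful sequences of $T$ words is at least $(q-k^{-T/10})_+^T$. By Claim~\ref{cl:succ} and Markov's inequality,
\[
\bP\Big(\sG\text{ is }(n,s_n)\text{-free and }q>k^{-T/10}+e^{2\sqrt T}J^Tm(A)\Big)\le e^{-T^{3/2}}.
\]
Apply this with $x$ in a $\sigma_TL^{-T}$-net and with $A$ a ball of radius $3\sigma_T$ centered in a $\sigma_T$-net. There are $e^{O(T)}$ such pairs. By Borel--Cantelli and Corollary~\ref{cor:free}, almost surely, for all large $T$,
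\[
P_\pm^T1_{B(y,\sigma_T)}(x)\le e^{3\sqrt T}J^T\sigma_T^d\qquad\text{for all }x,y\in M.
\]
Finally, $\psi(y)\le C\sigma_T^{-d}\int_{B(y,\sigma_T)}\psi\,dm+\sigma_T\Lip\psi$. Apply $P_\pm^T$ and use Fubini's theorem.
\end{proof}

\subsection{Contraction of high frequencies}
Define the weak norm
\[
\|\phi\|_*=\sup\Big\{\Big|\int\phi\zeta\,dm\Big|:\|\zeta\|_{\Lip}\le1\Big\}.
\]
We use the following inequality~\cite[Theorem~4.1.1]{Tr}. If $A_l$ are $D\times D$ matrices and $\epsilon_l$ are independent uniform signs, then
\begin{equation}\label{eq:tropp}
\mathbb E\Big\|\sum\epsilon_lA_l\Big\|\le\sqrt{2V\log(2D)},\qquad V=\max\Big\{\Big\|\sum A_lA_l^*\Big\|,\Big\|\sum A_l^*A_l\Big\|\Big\}.
\end{equation}

\begin{prop}\label{prop:LY}
Almost surely, for all large $n$ and every Lipschitz function $\phi$,
\[
\|P^{2n}\phi\|_2\le k^{-n/5}\|\phi\|_2+\exp\big(4^{\sqrt n}\big)\Big(\|\phi\|_*+\exp\big(-k^{n/4}\big)\Lip\phi\Big).
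\]
\end{prop}

\begin{proof}
Let $i=i_n$, and let $\bar\sG$ be obtained from $\sG$ by setting all parameters of level $i$ equal to zero. Denote its paths by $\bar x_t$. For large $n$, all values of the parameters, both directions and $t\le2n$,
\begin{equation}\label{eq:close}
\dist(x_t,\bar x_t)\le CnL^{2n}2^{di}a_i\le2^{-i}/10 .
\end{equation}
Let $\Omega_n$ be the event that $\bar\sG$ is $(n,s_n/2)$-free. It does not depend on the parameters of level $i$. By Corollary~\ref{cor:free} and~\eqref{eq:close}, almost surely it holds for all large $n$. Fix the parameters of the other levels so that $\Omega_n$ holds.

\smallskip
\emph{Step 1: decomposition of $P^{2n}$.}
For $x\in M$ and a word $w$ of length $2n$, let $g_w(x)$ be the end of the forward path. Let $z(x,w)$ be the point of $Z_i$ nearest to $\bar x_n$, with ties broken in a fixed order. Let $N(x,w)$ be the set of the other points of $Z_i$ that are within $3C_02^{-i}$ of some $\bar x_t$, $t<2n$. Then $\#N(x,w)\le Cn$. Call $(x,w)$ \emph{regular} if $\bar x_n$ is the only $\bar x_t$, $t<2n$, within $3C_02^{-i}$ of $z(x,w)$.

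Let $Q$ be the part of $P^{2n}$ that comes from irregular pairs. By freeness, $Q1\le n^5k^{-n}$. Using $|Q\phi|^2\le Q1\cdot P^{2n}|\phi|^2$, we get
\begin{equation}\label{eq:Q}
\|Q\|_{L^2}\le n^{5/2}J^nk^{-n/2}.
\end{equation}

For $S\subset Z_i$ and $z\in S$, define
\[
Y_{S,z}\phi(x)=k^{-2n}\sum_w n\,(1-1/n)^{-\#N(x,w)}\,\phi(g_w(x)),
\]
where the sum runs over the $w$ such that $(x,w)$ is regular, $z(x,w)=z$ and $N(x,w)\cap S=\emptyset$. The weights $n(1-1/n)^{-\#N(x,w)}$ are at most $Cn$. Let $\operatorname{Av}_S$ denote the average over a random set $S$ that contains each point independently with probability $1/n$. The weights are chosen so that
\[
P^{2n}=Q+\operatorname{Av}_S\sum_{z\in S}Y_{S,z}.
\]

Fix $S$, and let $\bE_S$ be the expectation over the parameters of the kicks $(j,i,z)$ with $z\in S$, all others being fixed. Consider a term of $Y_{S,z}$. By~\eqref{eq:close}, (K1) and (K3), the only one of these parameters that affects its path is $v_c$, where $c=(w_{n+1},i,z)$. It acts only in the step from $x_n$, and $x_n\in U_c^+$. This has two consequences.

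First, the operators $Y_{S,z}$, $z\in S$, are independent under $\bE_S$. Second, by (K2), the point $g_w(x)$ has a density of Lipschitz norm at most $C^na_i^{-d-1}$. Therefore $P^{2n}=Q+A+B$, where
\[
A=\operatorname{Av}_S\sum_{z\in S}\bE_SY_{S,z},\qquad B=\operatorname{Av}_S\sum_{z\in S}\big(Y_{S,z}-\bE_SY_{S,z}\big),
\]
and, for bounded $\phi$,
\begin{equation}\label{eq:A}
\|A\phi\|_\infty\le C^na_i^{-d-1}\|\phi\|_* .
\end{equation}

\smallskip
\emph{Step 2: the term $B$.}
Fix $S$ and write $Y_z=Y_{S,z}$. Use freeness of forward paths for $Y_z$. For the adjoint, use~\eqref{eq:close} and freeness of backward paths from $g_w(x)$ to $x_n$. For all values of the parameters of level $i$, this gives
\[
Y_z1\le Cn^5k^{-n},\qquad Y_z^*1\le Cn^5J^{2n}k^{-n}.
\]
Also $\sum_zY_z1\le Cn$ and $\sum_zY_z^*1\le CnJ^{2n}$. Since $Y_z$ is a positive operator, $|Y_z\phi|^2\le Y_z1\cdot Y_z|\phi|^2$, and likewise for $Y_z^*$. Integrating and summing over $z$, we obtain
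\begin{equation}\label{eq:var}
\Big\|\sum_zY_z^*Y_z\Big\|,\ \Big\|\sum_zY_zY_z^*\Big\|\le Cn^6J^{2n}k^{-n}.
\end{equation}

Put $\eta=\exp(-k^{n/4})$. Fix a Borel partition of $M$ into $D\le C\eta^{-d}$ sets of diameter at most $\eta$, and let $\Pi$ be the orthogonal projection onto the functions that are constant on each of them. By independence and symmetrization, and then by~\eqref{eq:tropp} and~\eqref{eq:var},
\[
\bE_S\Big\|\sum_z\Pi(Y_z-\bE_SY_z)\Pi\Big\|\le2\,\bE_S\mathbb E\Big\|\sum_z\epsilon_z\Pi Y_z\Pi\Big\|\le Cn^3J^nk^{-3n/8}.
\]
Averaging over $S$ gives the same bound for $\bE[1_{\Omega_n}\|\Pi B\Pi\|]$. By Markov's inequality and Borel--Cantelli, almost surely, for all large $n$,
\begin{equation}\label{eq:B}
\|\Pi B\Pi\|\le\tfrac12J^nk^{-n/4}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
We have $\|\phi-\Pi\phi\|_\infty\le\eta\Lip\phi$, and thus
\[
\|P^{2n}\phi\|_2\le\|\Pi P^{2n}\Pi\phi\|_2+(L^{2n}+1)\eta\Lip\phi,\qquad \|\Pi\phi\|_*\le\|\phi\|_*+\eta\Lip\phi .
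\]
Now combine~\eqref{eq:Q}, \eqref{eq:A} and~\eqref{eq:B}. It remains to note that $J\le k^{1/20}$, and that $C^na_i^{-d-1}+L^{2n}+1\le\exp(4^{\sqrt n})$ for large $n$.
\end{proof}

\section{Minimality of generic IFSs}\label{sec4}

Fix parameters for which the conclusions of Propositions~\ref{prop:UB} and~\ref{prop:LY} hold. Constants may now depend on these parameters, but not on the trajectory considered.

\subsection{Regularity of trajectories}
Let $H_\sigma=e^{\sigma^2\Delta}$ be the heat operator of $M$. It is a symmetric Markov operator, and for $0<\sigma\le1$ it satisfies the standard bounds
\[
\Lip H_\sigma\zeta\le C\sigma^{-1}\|\zeta\|_\infty,\qquad \|H_\sigma\zeta\|_{\Lip}\le C\sigma^{-d-1}\|\zeta\|_1,\qquad \|H_\sigma\zeta-\zeta\|_\infty\le C\sigma\Lip\zeta .
\]

\begin{lem}\label{lem:ac}
Every term of a trajectory has a density $\rho$, and $\|\rho-H_\sigma\rho\|_1\le C\sigma^{\theta/25}$ for $0<\sigma\le1$.
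\end{lem}

\begin{proof}
Let $(\mu_n)$ be a trajectory. It suffices to treat $\mu_0$ and small $\sigma$. Let $\phi=(H_\sigma-H_{\sigma/2})\zeta$ with $\|\zeta\|_\infty\le1$. Then
\[
\|\phi\|_\infty\le2,\qquad\Lip\phi\le C/\sigma,\qquad\|\phi\|_*\le C\sigma .
\]
Put $u=\log(1/\sigma)$ and $n=\lceil8\log_ku\rceil$. Then $\exp(4^{\sqrt n})=\sigma^{-o(1)}$ and $\exp(-k^{n/4})\le e^{-u^2}$. Let $t$ be the largest multiple of $2n$ with $(kL)^t\le\sigma^{-1/2}$. By~\eqref{eq:lip}, for $t'\le t$,
\[
\|P^{t'}\phi\|_*\le C\sigma^{1/2},\qquad\Lip(P^{t'}\phi)\le C\sigma^{-3/2}.
\]
Applying Proposition~\ref{prop:LY} $t/2n$ times, we get
\[
\|P^t\phi\|_2\le2k^{-t/10}+\sigma^{1/2-o(1)}\le\sigma^{\theta/20-o(1)}.
\]

Now take $T=\lceil20du/\log k\rceil$. Then $\sigma_T\le\sigma^2$, and $J^T\le J\sigma^{-\theta/1000}$ by~\eqref{eq:theta}. Proposition~\ref{prop:UB}, applied to $|P^t\phi|$, gives
\[
\Big|\int\phi\,d\mu_0\Big|=\Big|\int P^{T+t}\phi\,d\mu_{-T-t}\Big|\le\sigma^{\theta/20-\theta/1000-o(1)}+C\sigma^{1/2}\le\sigma^{\theta/25}.
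\]
Thus $\|H_\sigma\mu_0-H_{\sigma/2}\mu_0\|_1\le\sigma^{\theta/25}$. Sum over the scales $2^{-l}\sigma$, $l\ge0$.
\end{proof}

\begin{lem}\label{lem:cont}
These densities are continuous and form a relatively compact subset of $C(M)$.
\end{lem}

\begin{proof}
Let $(\varrho_n)_{n\in\mathbb Z}$ be the densities of a trajectory. Put
\[
\delta_T=k^{-T/(20d(d+1))},\qquad \varphi_T=\cL^TH_{\delta_T}\varrho_{-T}.
\]
Since $\cL$ contracts $L^1$, Lemma~\ref{lem:ac} shows that $\varphi_T\to\varrho_0$ in $L^1$. Moreover $\varphi_{T+1}-\varphi_T=\cL^T\psi_T$, where
\[
\psi_T=\cL H_{\delta_{T+1}}\varrho_{-T-1}-H_{\delta_T}\varrho_{-T}.
\]
As $\cL\varrho_{-T-1}=\varrho_{-T}$, we have $\|\psi_T\|_1\le C\delta_T^{\theta/25}$. Also $\Lip\psi_T\le C\delta_T^{-d-1}$. By~\eqref{eq:lip} and Proposition~\ref{prop:UB} for $P_-$, for large $T$,
\[
\|\varphi_{T+1}-\varphi_T\|_\infty\le Ce^{4\sqrt T}J^{2T}k^{-\theta T/(750d^2)}+CJ^Tk^{-T/(20d)}.
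\]
By~\eqref{eq:theta} this is summable. So $\varphi_T\to\varrho_0$ uniformly, at a rate that does not depend on the trajectory. For each $T$, the norm $\|\varphi_T\|_{\Lip}$ is also bounded independently of the trajectory. The Arzel\`a--Ascoli theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The trajectories form a nonempty convex set, which is compact in the product weak$^*$ topology. Let $(\mu_n)$ and $(\mu'_n)$ be distinct extreme points. We claim that $\|\mu_n-\mu_n'\|\to2$ in total variation as $n\to-\infty$.

Indeed, the measures $(\mu_{n-l}\wedge\mu'_{n-l})P^l$ decrease, as $l\to\infty$, to a measure $\nu_n\le\mu_n\wedge\mu'_n$. These satisfy $\nu_{n+1}=\nu_nP$, and their common mass is $c=\lim_{n\to-\infty}(\mu_n\wedge\mu'_n)(M)$. If $c>0$, extremality gives $\mu_n=\nu_n/c=\mu_n'$ for all $n$. So $c=0$, which proves the claim.

By the claim and Lemma~\ref{lem:cont}, there are only finitely many extreme trajectories. The shift $n\mapsto n+1$ permutes them, so they are periodic. By the claim again, they are mutually singular at every time. Let $\rho_1,\dots,\rho_N$ be their continuous densities at time zero. Then (1) and (2) hold, and (3) follows from the Krein--Milman theorem.
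\end{proof}

\subsection{Conservative and transitive families}

\begin{obs}\label{rem:limit}
Let $\sG$ be as in Theorem~\ref{thmD}, and let $y_l\in M$ and $n_l\to\infty$. Every weak$^*$ limit point of $\delta_{y_l}P^{n_l}$ is a convex combination of the measures $\rho_am$. Indeed, along a subsequence $\delta_{y_l}P^{n_l+n}$ converges for every $n\in\mathbb Z$, and the limits form a trajectory.
\end{obs}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For continuous $\phi$, the quantity $\|P^n\phi-\int\phi\,dm\|_\infty$ is non-increasing in $n$ and continuous in the family. Since $C(M)$ is separable, the families for which it tends to zero for every $\phi$ form a $G_\delta$ set.

This set is dense. A volume-preserving family is weakly dissipative, so we may approximate it by a family $\sG$ as in Theorem~\ref{thmD}, symplectic if need be. The measure $m$ is stationary for $\sG$, so the constant $1$ is a convex combination of the $\rho_a$. Hence the disjoint open sets $O_a$ cover $M$. Since $M$ is connected, $N=1$ and $\rho_1=1$. Remark~\ref{rem:limit} gives the uniform convergence.

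Minimality and uniqueness of the stationary measure follow at once. Finally, the normalized restriction of $m$ to an invariant set of positive measure is stationary, so such a set has full measure.
\end{proof}

\begin{prop}\label{prop:trans}
Let $\sG$ be a transitive family with a subfamily $\sG'$ that satisfies the conclusion of Theorem~\ref{thmD}. Then $M$ is a strict attractor of $\sG$.
\end{prop}

\begin{proof}
Let $G$ be the Hutchinson operator of $\sG$ and $P'$ the Markov operator of $\sG'$. Let $p$ be the order of the permutation of the measures $\rho_am$. Then the words of length $p$ in $\sG'$ map $O_1$ into itself.

By Remark~\ref{rem:limit}, a nonempty closed set $K$ with $G(K)\subset K$ contains some $O_a$. By transitivity, $K=M$. So $\sG$ is minimal.

The words of length $p$ in $\sG$ also form a minimal family. To see this, let $K$ be a minimal nonempty closed set with $G^p(K)\subset K$, so that $G^p(K)=K$. Each $G^l(K)$, $0\le l<p$, is minimal in the same sense. Indeed, if $K'\subset G^l(K)$ is nonempty, closed and $G^p$-invariant, then $G^{p-l}(K')=K$, and so $G^l(K)=G^p(K')\subset K'$. These sets are therefore pairwise equal or disjoint. Their union is $G$-invariant, so it is $M$. By connectedness, $K=M$.

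Now fix $x\in M$, a nonempty open set $V$ and a residue $l$ modulo $p$. By the previous paragraph, some word of length congruent to $l$ takes $x$ to a point $y\in O_1$. Likewise, some word of length divisible by $p$ takes a nonempty open set $V'\subset O_1$ into $V$. The measures $\delta_yP'^{pn}$ live on $O_1$, and $\overline{O_1}$ is disjoint from the other $O_a$. By Remark~\ref{rem:limit} they converge to $\rho_1m$, so they give positive mass to $V'$ for all large $n$. Hence $G^n(\{x\})$ meets $V$ for all large $n\equiv l\pmod p$. Since $l$ and $V$ are arbitrary, $G^n(\{x\})\to M$.
\end{proof}

\section{Symbolic skew-products}\label{sec5}

We use three facts from~\cite[Section~6]{BC}. The map $\tau\ltimes\sF$ is transitive if and only if $\sF$ is, and this is equivalent to the transitivity of $\sF^{-1}$. The foliation $\mathcal F^{ss}(\tau\ltimes\sF)$ is minimal if and only if $\mathcal F^{uu}(\tau\ltimes\sF^{-1})$ is. Finally, the projection of $W^{uu}(\omega,x)$ to the fiber is
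\begin{equation}\label{eq:proj}
\bigcup_{n\ge0}F^n(\{f_\omega^{-n}(x)\}),\qquad\text{where }\ f_\omega^{-n}=f_{\omega_{-n}}^{-1}\circ\dots\circ f_{\omega_{-1}}^{-1}.
\end{equation}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Clearly (3) implies (2), and (2) implies (1) by~\cite[Theorem~A]{BC}. Assume (1). The union in~\eqref{eq:proj} is increasing, because $f_\omega^{-n}(x)\in F(\{f_\omega^{-n-1}(x)\})$, and it is dense. So the continuous functions
\[
(\omega,x)\mapsto\dH\big(F^n(\{f_\omega^{-n}(x)\}),X\big)
\]
decrease to zero on the compact space $\Sigma_k\times X$. By Dini's theorem the convergence is uniform. Since each $f_\omega^{-n}$ is onto, (3) follows.
\end{proof}

\begin{cor}\label{cor:Gdelta}
The set $\mathcal M$ of families $\sF\in\IFS^r_k(M)$ for which $\mathcal F^{uu}(\tau\ltimes\sF)$ is minimal is a $G_\delta$ set.
\end{cor}

\begin{proof}
The supremum in Theorem~\ref{thmA}(3) is continuous in $\sF$. It is non-increasing in $n$, since $F^{n+1}(\{x\})\supset F^n(\{f_1(x)\})$.
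\end{proof}

\subsection{Genericity of minimal strong foliations}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $P^n\phi\to\int\phi\,dm$ uniformly for every continuous $\phi$, then condition (3) of Theorem~\ref{thmA} holds. By Corollary~\ref{cor1}, $\mathcal M$ therefore contains a residual subset of $\IFS^r_k(M,m)$. The map $\sF\mapsto\sF^{-1}$ is a homeomorphism of this space, so a generic family has both $\sF$ and $\sF^{-1}$ in $\mathcal M$. The symplectic case is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Smooth families are dense in the open set $\mathcal W^r_k(M)$. Take one, and apply Theorem~\ref{thmD} to a weakly dissipative subfamily. If the perturbation is small enough, the resulting family lies in $\mathcal W_k^r(M)$, so it is transitive. By Proposition~\ref{prop:trans} and Theorem~\ref{thmA}, it belongs to $\mathcal M$. By Corollary~\ref{cor:Gdelta}, $\mathcal M\cap\mathcal W^r_k(M)$ is thus residual in $\mathcal W^r_k(M)$. Since $\mathcal W^r_k(M)$ is invariant under $\sF\mapsto\sF^{-1}$, we conclude as in the previous proof.
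\end{proof}

\end{document}
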